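# $K$-Branching Random Walk with Noisy Selection: Global Convergence and the Rate of Adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the noisy $K$-branching random walk of Desmarais, Schertzer and Talyigás, with displacement tails of order $\exp(-x^\rho)$. For $\rho=1$, those authors found a traveling wave of the large population dynamics, proved its local stability, and conjectured that the particle system moves at its speed. We prove this conjecture and extend it to every $\rho\ge1$, with an explicit speed. Outside one resonant family of parameters, we show that an explicit wave attracts every initial profile, and that it describes the particle system at all large times and from all initial configurations. Convergence fails on the resonant family. For each $\rho<1$ it fails on an open set of parameters.

## 1 Introduction

Branching random walks with selection, introduced by Brunet and Derrida [BD], model a population adapting through mutation and competition. Desmarais, Schertzer and Talyigás [DST] considered a version in which survival is random and each individual has many offspring. On a logarithmic scale they obtained a deterministic limit over a fixed number of generations. The present paper determines what happens over long times.

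### 1.1 The model

Fix $\gamma\in(0,1)$ and $\beta>0$. Let $K=N^{\gamma+o(1)}$ and $m=N^{1-\gamma+o(1)}$ be integers, with $m\ge 2$. Generation $t$ consists of $K$ particles $Z^t_1\ge\dots\ge Z^t_K$.

**Reproduction.** Each particle has $m$ children, displaced from it by independent copies of a random variable $X$.

**Selection.** We sample $K$ children without replacement, giving a child at $xc_N$ the weight $N^{\beta x}$.

**Tail assumption.** As in [DST], there are $c_N\to\infty$, $\rho>0$ and $c_-\in(0,\infty]$ such that, for all $x>0$,
$$\log_N\mathbb P(X>xc_N)\to h(x):=-x^\rho,\qquad \log_N\mathbb P(X\le -xc_N)\to h(-x):=-c_-x^\rho. \tag{1.1}$$
Set $h(0)=0$. Except in Proposition 1.4, we assume $\rho\ge1$.

### 1.2 Large population limit

**Log-profiles.** A *profile* is a function $g:\mathbb R\to[0,\gamma]\cup\{-\infty\}$ with $\sup g=\gamma$ and bounded support $\{g\ge0\}$. The infimum and supremum of the support are its edges $L(g)$ and $U(g)$.

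Let $M_N^t=\sum_i\delta_{Z_i^t/c_N}$. Point measures $M_N$ have *limiting log-profile* $g$ if $\log_NM_N((x,y])\to\sup_{(x,y]}g$ in probability whenever $x<y$ are continuity points of $g$.

Put $a=1-\gamma$. Let $\pi(x)=x$ for $x\geq 0$, and $\pi(x)=-\infty$ otherwise. Theorem 1.3 of [DST] says that a concave limiting log-profile evolves by
$$g^{t+1}(x)=\pi\Big(a+\sup_z\,[g^t(z)+h(x-z)]-\beta(\sigma-x)_+\Big), \tag{1.2}$$
where the *threshold* $\sigma$ is the smallest number for which $\sup g^{t+1}\le\gamma$.

**Tails.** Concavity becomes unnecessary if we count particles on half-lines. Let $\mathcal U$ be the set of nonincreasing left-continuous functions $u:\mathbb R\to[0,\gamma]\cup\{-\infty\}$ that equal $\gamma$ near $-\infty$ and $-\infty$ near $+\infty$. Let $B(u)$ be the last point where $u=\gamma$, and $U(u)$ the last point where $u\ge0$. The tails of a profile and of the particle system are
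$$\bar g(x)=\lim_{x'\uparrow x}\sup_{y\ge x'}g(y),\qquad u_N^t(x)=\gamma\log_K M_N^t([x,\infty)).$$
With $I(x)=(x_+)^\rho$, define
$$Ru(x)=a+\sup_z\,[u(z)-I(x-z)],\qquad S_\sigma u(x)=\sup_{y\ge x}\,[Ru(y)-\beta(\sigma-y)_+].$$
The map $\sigma\mapsto\max S_\sigma u$ is continuous and nonincreasing, with limits $1$ and $-\infty$. Let $\sigma(u)$ be the first point where it equals $\gamma$. Put $Su=S_{\sigma(u)}u$ and $Tu=\pi(Su)$. We use the distances
$$\bar\phi(u,v)=\|u_+-v_+\|_\infty\vee|U(u)-U(v)|,\qquad \phi(g,g')=\bar\phi(g,g')\vee|L(g)-L(g')|.$$

**Theorem 1.1.** *Every orbit of (1.2) satisfies $\overline{g^t}=T^t\overline{g^0}$. For all $t\in\mathbb N$ and $\varepsilon>0$,*
$$\lim_{N\to\infty}\ \sup_{Z^0}\ \mathbb P\big(\bar\phi(u_N^t,T^tu_N^0)>\varepsilon\big)=0,$$
*where the supremum is over all initial configurations.*

### 1.3 Traveling wave solutions and the phase transition

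Define
$$\Gamma(v)=\sum_{j\ge1}\int_0^v(\rho x^{\rho-1}-j\beta)_+\,dx,\qquad \nu=\max\{v\ge0:\ v^\rho\le1-\gamma,\ \Gamma(v)\le\gamma\}.$$
Put $q=\rho\nu^{\rho-1}$ and $\chi=(\gamma-\Gamma(\nu))/q$. The wave is $G=\pi(\hat G)$, where
$$E(p)=\sup_{d\ge0}\,[\nu^\rho+h(\nu-d)-pd],\qquad \Lambda(p)=q\chi+\sum_{j\ge1}E(p+j\beta),\qquad \hat G(x)=\inf_{p\le q}\,[\Lambda(p)-px].$$
It is concave, its upper edge is $\chi$, and $G(x)=q(\chi-x)$ on $[0,\chi]$.

Let $\gamma_c\in[0,1)$ be the unique root of $\Gamma((1-\gamma_c)^{1/\rho})=\gamma_c$. It is positive exactly when $\beta<\rho$. The two regimes found in [DST] for $\rho=1$ extend as follows.

- **Selection of the luckiest.** For $\gamma\le\gamma_c$ we have $\Gamma(\nu)=\gamma$ and $\chi=0$. The speed increases with $\gamma$.
- **Selection of the fittest.** For $\gamma>\gamma_c$ we have $\nu=(1-\gamma)^{1/\rho}$ and $\chi>0$. The speed decreases with $\gamma$.

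For $\rho=1$ these formulas agree with [DST, Theorem 1.4]. For Gaussian displacements, $\Gamma(v)=\sum_{j\ge1}(v-j\beta/2)_+^2$.

Call the parameters *resonant* if $\rho=1$, $1/\beta\in\{2,3,\dots\}$ and $\gamma>\gamma_c$.

**Theorem 1.2.** *Let $(g^t)$ be any orbit of (1.2).*

*(a) We have $|U(g^t)-U(g^0)-\nu t|\le C$, where $C$ depends only on $\rho,\beta,\gamma$.*

*(b) For nonresonant parameters, $G$ is the unique traveling wave up to translation, and there is $\theta\in\mathbb R$ such that*
$$\phi\big(g^t(\cdot+\nu t+\theta),G\big)\to0.$$
*The tails converge in $\bar\phi$ uniformly in $g^0$. They converge at a geometric rate if $\rho=1$ or $\gamma\le\gamma_c$.*

*(c) For resonant parameters, some orbits have tails that are periodic and nonconstant in the frame moving at speed $\nu$.*

**Theorem 1.3.** *(a) For each $N$ there is a constant $\nu_N$ such that, from every initial configuration, $Z_1^t/t\to\nu_N$ and $Z_K^t/t\to\nu_N$ almost surely. Moreover,*
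$$\lim_{N\to\infty}\nu_N/c_N=\nu .$$

*(b) For nonresonant parameters, any times $t_N\to\infty$ and any initial configurations, the measures $M_N^{t_N}$, translated to put their rightmost atom at $\chi$, have limiting log-profile $G$.*

The restriction $\rho\ge1$ cannot be removed from Theorem 1.2(b).

**Proposition 1.4.** *Let $\rho<1$, $\gamma<1/2$ and $\beta\ge(1-2\gamma)^{1-1/\rho}$. If $g^0$ is supported at one point, then $U(g^{t+1})-U(g^t)$ alternates between two distinct values for $t\ge1$.*

**Heuristics.** Consider a lineage that leaves the front and falls behind by $d$ in its $j$th most recent step. It gains $\nu^\rho+h(\nu-d)$ in the exponent by making a smaller jump. It then pays $\beta d$ in each of $j$ rounds of selection. The optimal gains add up to $\Gamma(\nu)$, which cannot exceed $\gamma$. The other constraint, $\nu^\rho\le a$, says that a particle at the front has a child that keeps up with the wave.

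### 1.4 Related work and open questions

The closest work is [DST]. Its wave analysis is restricted to $\rho=1$. Its Theorem 1.5 gives geometric convergence in $\phi$ for initial profiles near the wave, and excludes $\gamma=\gamma_c$. Its Section 1.4 asks for the existence of $\nu_N$ and predicts the limit in Theorem 1.3(a) when $\rho=1$.

We borrow from [DST] the use of independent clocks followed by moment estimates. Our brackets in Section 2 generalize its recursion for the break-points of piecewise linear profiles. The cycling behind Theorem 1.2(c) was observed there for an affine recursion.

The companion paper [TPMS] analyzes the wave of a related model with Laplace noise and simulates the Gaussian case. Exactly solvable models with random selection are treated in [CM, SW]. For truncation selection, Bérard and Gouéré [BG] obtain the speed through a monotone coupling. We use renewal instead, a standard device for fronts (see [CQR]). Section 3 follows the classical scheme of deducing decay of oscillation from a Harnack inequality.

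We do not determine the speed of the particle system for $\rho<1$, or its long-time profile at resonance. The genealogical conjecture of [DST] is not addressed here.

### 1.5 Outline of the paper

Section 2 proves Theorem 1.1. Section 3 proves that tails converge, and is the core of the argument. Section 4 recovers the whole profile, treats the speed of the particle system, and gives the counterexamples.

### 1.6 Some notation

We write $x_-=\max(-x,0)$, and $|A|$ for Lebesgue measure. Positive constants $c,C$ depend only on $\rho,\beta,\gamma$ and may change from line to line. Particle positions are measured in units of $c_N$, except for the variables $Z_i^t$.

For $p\ge0$, set $\xi(p)=(p/\rho)^{1/(\rho-1)}$ if $\rho>1$. If $\rho=1$, set $\xi(p)=0$ for $p<1$ and $\xi(p)=\infty$ for $p\ge1$. Then $px-I(x)$ is nondecreasing up to $x=\xi(p)$ and nonincreasing afterwards.

## 2 Dynamics of the model as operators on tails

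### 2.1 Technical lemmas

We track the position at which a tail has slope $-p$. Without concavity this position is not unique, so we bound it from both sides.

Let $f$ be nonincreasing and constant near $-\infty$, and let $w:(0,\infty)\to(-\infty,\infty]$ be nondecreasing. Call $w$:

- a *lower bracket* for $f$ if $f(x)+px$ is nondecreasing on $(-\infty,w(p)]$ for every $p$;
- an *upper bracket* for $f$ if $f(x)+px$ is nonincreasing on $[w(p),\infty)$ for every $p$.

The constants $B(u)$ and $U(u)$ are lower and upper brackets for $u\in\mathcal U$.

Suppose $w^-$ and $w^+$ are lower and upper brackets for $f$, and $f$ is locally Lipschitz on $(-\infty,x]$. For almost every $z\le x$,
$$|\{p:w^+(p)<z\}|\le-f'(z)\le|\{p:w^-(p)\le z\}|. \tag{2.1}$$
Integration gives
$$\int_0^\infty(x-w^+)_+\,dp\ \le\ f(-\infty)-f(x)\ \le\ \int_0^\infty(x-w^-)_+\,dp. \tag{2.2}$$

**Lemma 2.1.** *Let $w$ be a lower (respectively upper) bracket for $u\in\mathcal U$, and put $\alpha=w+\xi$. Then $\alpha$ is a bracket of the same type for $Ru$, and*
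$$p\mapsto\alpha(p)\vee\big(\sigma\wedge\alpha(p+\beta)\big)$$
*is one for $S_\sigma u$. For $\sigma=\sigma(u)$, its minimum with $U(Tu)$ is one for $Tu$. Moreover, for lower and upper brackets $w^-,w^+$,*
$$\int_0^\beta(\sigma-w^+-\xi)_+\,dp\ \le\ 1-\max S_\sigma u\ \le\ \int_0^\beta(\sigma-w^--\xi)_+\,dp. \tag{2.3}$$

*Proof.* Suppose $f_i$ is nondecreasing on $(-\infty,w_i]$ for $i=1,2$. Then $\sup_{z_1+z_2=x}[f_1(z_1)+f_2(z_2)]$ is nondecreasing on $(-\infty,w_1+w_2]$. Indeed, we can reach any larger sum $x'\le w_1+w_2$ by raising each $z_i$ within $[z_i,z_i\vee w_i]$. The mirror statement holds for nonincreasing functions. Applying this to $u(z)+pz$ and $pz-I(z)$ proves the claim for $Ru$.

Let $s(y)=Ru(y)-\beta(\sigma-y)_+$. The function $s(y)+py$ equals $Ru(y)+(p+\beta)y-\beta\sigma$ to the left of $\sigma$, and $Ru(y)+py$ to the right. It therefore has the required monotonicity on the relevant side of $\alpha(p)\vee(\sigma\wedge\alpha(p+\beta))$. Passing to $S_\sigma u(x)+px$ is one more convolution as above, with $f_2(z)=pz$ for $z\le0$ and $f_2=-\infty$ otherwise. Finally, $\pi$ only removes the part beyond $U(Tu)$.

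For (2.3), note that $Ru(-\infty)=1$ and $\max S_\sigma u=\max_{y\le\sigma}s(y)$. For $y\le\sigma$, (2.2) gives
$$1-s(y)\ge\int_0^\beta[(y-w^+-\xi)_++\sigma-y]\,dp\ge\int_0^\beta(\sigma-w^+-\xi)_+\,dp.$$
For the other inequality, apply (2.2) at $y=\sigma\wedge(w^-(\beta)+\xi(\beta))$. ∎

**Lemma 2.2.** *The following hold uniformly in $u\in\mathcal U$.*

*(i) $Ru\vee(-1)$ and $S_\sigma u\vee(-1)$ are $2\rho$-Lipschitz.*

*(ii) If $\sigma\le\sigma'$, then $0\le S_\sigma u-S_{\sigma'}u\le\max S_\sigma u-\max S_{\sigma'}u$.*

*(iii) There is $c>0$ such that $Su(x)+cx$ is nonincreasing on $\{Su<c\}$. Also $U(u)\le U(Tu)\le U(u)+1$.*

*(iv) For small $\bar\phi(u,v)$, both $\sup_\sigma\|S_\sigma u\vee(-1)-S_\sigma v\vee(-1)\|_\infty$ and $\bar\phi(Tu,Tv)$ are at most $C\bar\phi(u,v)$.*

*Proof.* (i) Where $Ru\ge-1$, an optimal jump $\zeta=x-z$ has $I(\zeta)\le2$, and hence $I'(\zeta)\le2\rho$. Keeping the parent $z$ fixed bounds the rate at which $Ru$ decreases. For $S_\sigma u$, move the optimal $y$ along with $x$.

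(ii) Let $y'$ maximize $Ru(y)-\beta(\sigma'-y)_+$. For $x\le y'$ the claim holds because $S_{\sigma'}u(x)=\max S_{\sigma'}u$. The difference $\beta(\sigma'-y)_+-\beta(\sigma-y)_+$ is nonincreasing in $y$, and at $y'$ it is at most $\max S_\sigma u-\max S_{\sigma'}u$. This covers $x>y'$.

(iii) Write $U=U(u)$ and $\sigma=\sigma(u)$, and let $s$ be as in the previous proof. By Lemma 2.1, $Su(x)+px$ is nonincreasing beyond
$$x_p=(U+\xi(p))\vee\big(\sigma\wedge(U+\xi(p+\beta))\big).$$
As $p\downarrow0$, we have $x_p\to x_0$ uniformly in $u$. By (i), it suffices to show $Su(x_0)\ge c$.

If $\sigma\le U$, then $x_0=U$ and $Su(x_0)\ge a$. Otherwise $x_0=\sigma\wedge(U+\xi(\beta))$. Let $y$ be the largest maximizer of $s$ on $(-\infty,\sigma]$, so that $s(y)=\gamma$, and let $z$ attain $Ru(y)$. If $y\ge x_0$, then $Su(x_0)=\gamma$.

Suppose that $\eta=x_0-y>0$. The maximality of $y$ forces $y-z\ge\xi(\beta)$, so $z+\eta\le U$. Moving both parent and child by $\eta$ gives $s(x_0)\ge\gamma-u(z)+\beta\eta\ge\beta\eta$. By (i) we also have $Su(x_0)\ge\gamma-2\rho\eta$. Hence $Su(x_0)\ge\beta\gamma/(\beta+2\rho)$.

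Since $x_0\ge U$, this also shows $U(Tu)\ge U$. Finally, $Ru<0$ beyond $U+1$.

(iv) If $\bar\phi(u,v)\le\varepsilon$, then $v(z-\varepsilon)\ge u(z)-\varepsilon$, and so $Rv(x-\varepsilon)\ge Ru(x)-\varepsilon$. The same holds with $u$ and $v$ exchanged, so (i) gives the first bound. Take $\sigma=\sigma(u)$ and use (ii) to replace $S_\sigma v$ by $Sv$. Then (iii) controls the upper edges. ∎

**Lemma 2.3.** *For every $u\in\mathcal U$ there is $t\le\gamma/a+1$ such that $U(T^tu)-B(T^tu)\le C$.*

*Proof.* Put $x=U(u)$. Each step whose threshold is at most $x$ raises the value at $x$ by at least $a$. Hence some step $t\le\gamma/a+1$ has threshold $\sigma>x$. In that step, a maximizer $y$ of $s$ satisfies $\gamma\le1-\beta(\sigma-y)_+$. Thus $B(T^tu)\ge x-a/\beta$, while $U(T^tu)\le x+t$. ∎

### 2.2 Tails after one generation

Give a child at $y$ the *score* $y+Y/(\beta\log N)$, where the $Y$'s are independent standard Gumbel variables. Selection is equivalent to keeping the $K$ highest scores. We have
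$$\mathbb P(\text{score}\ge\sigma\mid y)=1-\exp(-N^{\beta(y-\sigma)})\in\big[\tfrac12,1\big]\cdot N^{-\beta(\sigma-y)_+}. \tag{2.4}$$

**Lemma 2.4.** *Let $u=u_N^0$. Uniformly in the initial configuration, $\bar\phi(u_N^1,Tu)\to0$ and $\max S_{\hat\sigma}u\to\gamma$ in probability, where $\hat\sigma$ is the $K$th highest score.*

*Proof.* Let $A(x,\sigma)$ count the children with position at least $x$ and score at least $\sigma$, allowing $x=-\infty$. We first show that, uniformly in $u,x,\sigma$,
$$(\log_N\mathbb EA(x,\sigma))\vee(-1)=S_\sigma u(x)\vee(-1)+o(1). \tag{2.5}$$
By monotonicity and (1.1), $\log_N\mathbb P(X/c_N\ge\zeta)\to-I(\zeta)$ uniformly for $\zeta\le3$.

For the lower bound, suppose $S_\sigma u(x)\ge-1$ and take an optimal pair $(y,z)$. Then $y-z\le2$. Count the children whose parent is at least $z$ and whose displacement is at least $y-z$, and use (2.4).

For the upper bound, children with displacement above $3$ or position below $\sigma-3/\beta$ contribute at most $N^{-2+o(1)}$. Classify the others in two ways:

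- by displacement, using cells $[\zeta,\zeta+\varepsilon)$ covering $[0,3]$, with negative displacements assigned to $\zeta=0$;
- by position, using cells $[y,y+\varepsilon)$ covering $[x\vee(\sigma-3/\beta),\sigma)$, and the half-line starting at $y=x\vee\sigma$.

The number of classes depends only on $\varepsilon$ and $\beta$. The parents of a class lie at or beyond $z=y-\zeta-\varepsilon$. Its contribution therefore has exponent at most
$$a+u(z)-I(\zeta)-\beta(\sigma-y)_++\beta\varepsilon+o(1)\le S_\sigma u(x)+C\varepsilon+o(1).$$
This proves (2.5).

The variable $A(x,\sigma)$ is a sum of independent indicators. By the Markov and Chebyshev inequalities, with probability $1-o(1)$ we have $\log_NA\le S_\sigma u(x)\vee(-1)+\varepsilon$. When $S_\sigma u(x)\ge2\varepsilon$, we also have $\log_NA\ge S_\sigma u(x)-\varepsilon$.

Choose $\sigma_\pm$ with $\max S_{\sigma_\pm}u=\gamma\mp2\varepsilon$. With probability $1-o(1)$ we then have $\sigma_-\le\hat\sigma\le\sigma_+$, and so
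$$A(x,\sigma_+)\le M_N^1([x,\infty))\le A(x,\sigma_-)\quad\text{for all }x.$$
By Lemma 2.2(ii), $|S_{\sigma_\pm}u-Su|\le2\varepsilon$. Apply the moment bounds at points $x_j$ with $Su(x_j)=4j\varepsilon$, for $-1\le j<\gamma/(4\varepsilon)$. Monotonicity gives $\|(u_N^1)_+-(Tu)_+\|_\infty\le C\varepsilon$ and $x_1\le U(u_N^1)\le x_{-1}$. Finally, $x_{-1}-x_1\le C\varepsilon$ by Lemma 2.2(iii). ∎

### 2.3 Proof of Theorem 1.1

We have $\sup_{y\ge x}h(y-z)=-I(x-z)$. The maps $z\mapsto-I(x-z)$ and $y\mapsto-\beta(\sigma-y)_+$ are continuous and nondecreasing. Hence the supremum over $[x,\infty)$ of the argument of $\pi$ in (1.2) is $S_\sigma\overline{g^t}(x)$. The two definitions of the threshold therefore agree. Since $S\overline{g^t}$ has a single zero by Lemma 2.2(iii), we get $\overline{g^{t+1}}=T\overline{g^t}$.

The second assertion follows by induction from Lemma 2.4, Lemma 2.2(iv) and the Markov property. ∎

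## 3 The tail of the wave is attractive

Write $W=\bar G$. This section proves the following statement about $T$.

**Proposition 3.1.** *For all $u\in\mathcal U$ and all $t$, we have $|U(T^tu)-U(u)-\nu t|\le C$. For nonresonant parameters there are shifts $\theta(u)$ such that*
$$\sup_{u\in\mathcal U}\bar\phi\big(T^tu(\cdot+\nu t+\theta(u)),W\big)\to0.$$
*The rate is geometric if $\rho=1$ or $\gamma\le\gamma_c$.*

### 3.1 Brackets in the moving frame

Set
$$b=\xi-\nu,\qquad D(p)=\sum_{j\ge1}b(p+j\beta)_-,\qquad k=\lceil q/\beta\rceil-1.$$
The function $b$ is nondecreasing, negative on $(0,q)$ and positive on $(q,\infty)$. The function $D$ is bounded and nonincreasing, and it vanishes for $p\ge q-\beta$.

For $p\ge0$ we have $E(p)=\int_0^\nu(\rho x^{\rho-1}-p)_+\,dx=\int_p^\infty b_-$. Consequently
$$\int_0^\infty D=\Gamma(\nu)=\gamma-q\chi,\qquad\int_0^\beta(D-b)_+=\int_0^\infty b_-=\nu^\rho\le a, \tag{3.1}$$
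and $\Lambda(p)=\gamma-\int_0^pD$. Taking the tail of the concave function $\hat G$ discards its supporting lines with $p<0$. Thus
$$W(x)=\pi\Big(\gamma-\int_0^q(x+D(p))_+\,dp\Big). \tag{3.2}$$

By Lemmas 2.3 and 2.2(iii), we may discard boundedly many steps and assume $U(u)=0$ and $B(u)\ge-C$. Let $u_t=T^tu(\cdot+\nu t)$ and $U_t=U(u_t)$. For $t\ge1$, put
$$\sigma_t=\sigma(T^{t-1}u)-\nu t,\qquad y_t=\sigma_t\wedge U_t.$$
Starting from $w_0^-\equiv B(u)$ and $w_0^+\equiv U(u)$, Lemma 2.1 gives brackets $w_t^-\le w_t^+\le U_t$ for $u_t$. Both solve
$$w_{t+1}(p)=U_{t+1}\wedge\Big[\big(w_t(p)+b(p)\big)\vee\Big(\sigma_{t+1}\wedge\big(w_t(p+\beta)+b(p+\beta)\big)\Big)\Big].$$

We measure the deviation from the wave by $e_t^\pm=w_t^\pm+D$, which satisfies $e_t^\pm\le U_t+D$. Recall that $w_t+b$ is nondecreasing and that $D(p)=D(p+\beta)+b(p+\beta)_-$. For either sign, the recursion gives
$$e_{t+1}(p)\ge\big(y_{t+1}+D(p)\big)\wedge\big(e_t(p+\beta)+b(p+\beta)_+\big), \tag{3.3}$$
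$$e_{t+1}(p)\ge U_{t+1}\wedge\big(e_t(p)+b(p)\big), \tag{3.4}$$
$$e_{t+1}(p)\le e_t(p+\beta)\qquad\text{for }p<q-\beta, \tag{3.5}$$
$$e_{t+1}(p)\le y_{t+1}\vee\big(e_t(p)+b(p)\big)\qquad\text{for }p\ge q-\beta. \tag{3.6}$$
For $t\ge1$ we have $u_t(U_t)=0$, so (2.2) gives
$$\int_0^\infty(U_t+D-e_t^+)\,dp\le\gamma\le\int_0^\infty(U_t+D-e_t^-)\,dp. \tag{3.7}$$
For $t\ge0$, (2.3) gives
$$a\le\int_0^\beta(\sigma_{t+1}+D-b-e_t^-)_+\,dp. \tag{3.8}$$

Let $\underline e_t=\inf_pe_t^-(p)$, and note that $\underline e_t\le U_t$.

**Lemma 3.2.** *The sequence $\underline e_t$ is nondecreasing, $y_{t+1}\ge\underline e_t$, and*
$$\underline e_{t+k+2}\ge\min\{y_{t+1},\dots,y_{t+k+2},\ \underline e_t+b(q+\beta)\}. \tag{3.9}$$

*Proof.* Translate so that $\underline e_t=0$. If $\sigma_{t+1}<0$, the integral in (3.8) is strictly less than $\nu^\rho\le a$ by (3.1). Hence $\sigma_{t+1}\ge0$.

If $U_{t+1}<0$, then $y_{t+1}=U_{t+1}$, and (3.3) gives $U_{t+1}+D-e_{t+1}^-\le(U_{t+1}+D)_+$. The integral of the right side is strictly less than $\gamma$ by (3.1), which contradicts (3.7).

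Thus $y_{t+1}\ge0$, and (3.3) gives $\underline e_{t+1}\ge0$. To obtain (3.9), iterate (3.3) $k+2$ times and use $(k+2)\beta\ge q+\beta$. ∎

In each regime we now pair $\underline e_t$ with a nonincreasing upper bound and show that the gap closes.

### 3.2 Selection of the luckiest

*Proof of Proposition 3.1 for $\gamma\le\gamma_c$.* Here $\int D=\gamma$, so $q>\beta$. Let $\overline e_t=\sup_pe_t^+(p)$. Restrict the first integral in (3.7) to $(0,q-\beta)$ and use (3.5). This gives
$$U_{t+1}\le\frac1{q-\beta}\int_\beta^qe_t^+(p)\,dp. \tag{3.10}$$
In particular $U_{t+1}\le\overline e_t$. We have $e^+_{t+1}(p)\le U_{t+1}$ for $p\ge q-\beta$. Together with (3.5), this shows that $\overline e_t$ is nonincreasing and that
$$\overline e_{s+k+1}\le\max\{U_{s+1},\dots,U_{s+k+1}\}. \tag{3.11}$$
It follows that $|U_t|\le C$ and that $\Delta_t=\overline e_t-\underline e_t\in[0,C]$.

Fix $t$ and consider the times $s\in(t,t+k+2]$. If $y_s\ge\underline e_t+\Delta_t/2$ at all of them, then (3.9) raises the lower bound by $c\Delta_t$.

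Otherwise $y_s\le\overline e_t-\Delta_t/2$ for one such $s$. Fix a compact interval $J\subset(\beta\vee(q-\beta),q)$ of positive length. On $J$ we have $b\le-c$, so (3.6) gives $e_s^+\le\overline e_t-c\Delta_t$ there. By (3.10),
$$y_{s+1}\le U_{s+1}\le\overline e_t-c\Delta_t.$$
Apply this argument $k+1$ times in succession, reducing $c$ each time. Then (3.11) lowers the upper bound by $c\Delta_t$.

In both cases $\Delta_{t+2k+3}\le(1-c)\Delta_t$. For $t\ge1$, (2.2) and (3.2) give
$$W(x-\underline e_t)\le u_t(x)\le W(x-\overline e_t).$$
Since $W_+$ is Lipschitz, the result follows with $\theta$ the common limit of the two bounds. ∎

### 3.3 Selection of the fittest

Now $\nu^\rho=a$ and $\chi>0$. Define
$$\lambda_t=\frac1q\sup_x\,[u_t(x)+qx]-\chi.$$
Since $a-I(\zeta)+q(\zeta-\nu)\le0$ for all $\zeta$, the sequence $\lambda_t$ is nonincreasing. Clearly $U_t\le\lambda_t+\chi$. Hence $|U_t|\le C$ and $e_t^+\le C$, whether or not the parameters are resonant.

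For $t\ge1$, (2.2) gives $u_t(\underline e_t)\ge q\chi$ and $u_t(x)+qx\le\gamma+\int_0^qw_t^+$. Therefore
$$\underline e_t\le\lambda_t\le\frac1q\int_0^qe_t^+(p)\,dp. \tag{3.12}$$

Assume from now on that the parameters are nonresonant. The next lemma says that a single large value of $y_s$ eventually lifts the whole lower bracket.

**Lemma 3.3.** *There are $c_1>0$, $n_1\in\mathbb N$ and a function $\omega:(0,\infty)\to(0,\infty)$, all independent of $u$, with the following properties. For $s>t$ we have $U_s\ge\underline e_t+c_1$, and*
$$y_s\ge\underline e_t+\eta\quad\Longrightarrow\quad\underline e_{s+n_1}\ge\underline e_t+\omega(\eta).$$
*If $\rho=1$, one may take $\omega(\eta)=c(\eta\wedge1)$.*

*Proof.* Translate so that $\underline e_t=0$, and write $e=e^-$. Choose $\bar p>q$ with $b(\bar p)\ge1$. If $U_s\le1$, then (3.4) shows that the last integrand in (3.7) vanishes for $p\ge\bar p$. Thus $\gamma\le\bar pU_s+\gamma-q\chi$, and we may take $c_1=1\wedge(q\chi/\bar p)$.

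On $(0,q)$ we have $D-b\ge|b|$. So (3.8), (3.1) and $\sigma_{s+1}\ge0$ imply
$$\beta\sigma_{s+1}\ge\int_0^{\beta\wedge q}\big(e_s\wedge|b|\big)\,dp. \tag{3.13}$$

Let $j\ge0$, and let $J\subset(q-\beta,q)\cap(j\beta,(j+1)\beta)$ be an interval on which $e_s\ge\eta$ and $|b|\ge\eta$. For $p\in J$ and $1\le i\le j$ we have $D(p-i\beta)\ge|b(p)|\ge\eta$. By (3.3) and induction, $e_{s+i}\ge\eta$ on $J-i\beta$. Then (3.13) gives
$$y_{s+j+1}\ge c_1\wedge(\eta|J|/\beta). \tag{3.14}$$

Now suppose $y_s\ge\eta$, where we may assume that $\eta$ is small. By (3.3), $e_s(p)\ge\eta\wedge b(p+\beta)$ for $p>q-\beta$. Hence (3.14) applies to any fixed compact interval of the above kind. We use it in three ways.

- An interval inside $(k\beta,q)$ gives $y_{s+k+1}\ge c\eta$.
- If $k\ge1$ and $q<(k+1)\beta$, an interval inside $(q-\beta,k\beta)$ gives $y_{s+k}\ge c\eta$.
- If $k\ge1$ and $q=(k+1)\beta$, then $\rho>1$ by nonresonance, so $b$ is continuous and vanishes at $q$. Let $J_\eta=\{p<q:\eta/3\le|b(p)|\le2\eta/3\}$. For small $\eta$ this is an interval of positive length in $(q-\beta/2,q)$, on which $e_s\ge\eta$. By (3.4), $e_{s+1}\ge\eta/3$ on $J_\eta$. So (3.14) gives $y_{s+k+2}\ge c_1\wedge(\eta|J_\eta|/3\beta)$.

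A positive lower bound on $y_s$ therefore propagates with delay $1$ if $k=0$, and with two consecutive delays otherwise. Every sufficiently large integer is a sum of these delays. After a bounded number of iterations we obtain a positive lower bound, depending only on $\eta$, on $k+2$ consecutive values of $y$. Now apply (3.9). For $\rho=1$ the third case does not occur, and all bounds are linear in $\eta$. ∎

*Proof of Proposition 3.1 for $\gamma>\gamma_c$.* **The gap closes.** Put $\Delta_t=\lambda_t-\underline e_t\in[0,C]$. Suppose that $y_s\le y$ for all $s\in(t,t+n]$, where $n>k$. For $p\in(0,q)$, let $p_*$ be the point of $\{p,p+\beta,\dots\}$ in $[q-\beta,q)$. Applying (3.5) at most $k$ times, and then (3.6), gives
$$e_{t+n}^+(p)\le y\vee\big(C-(n-k)|b(p_*)|\big).$$
Since $y\ge\underline e_0\ge-C$, (3.12) yields
$$\lambda_{t+n}\le y+\varepsilon_n,\qquad\varepsilon_n=\frac1q\int_0^q\big(2C-(n-k)|b(p_*)|\big)_+\,dp.$$
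By dominated convergence $\varepsilon_n\to0$. If $\rho=1$, then $\varepsilon_n=0$ for large $n$.

Suppose $\Delta_t\ge\delta$, and choose $n$ with $\varepsilon_n\le\delta/4$. If $y_s\le\underline e_t+\delta/2$ throughout $(t,t+n]$, then $\lambda$ drops by at least $\delta/4$. Otherwise Lemma 3.3 raises $\underline e$ by $\omega(\delta/2)$. Thus
$$\Delta_{t+n+n_1}\le\Delta_t-(\delta/4)\wedge\omega(\delta/2).$$
Hence $\Delta_t\to0$ uniformly in $u$. For $\rho=1$ we can take $\delta=\Delta_t$ with $n$ fixed, so the decay is geometric. Let $\theta$ be the common limit of $\underline e_t$ and $\lambda_t$.

**The tail converges.** Fix a small $\varepsilon>0$ and choose $t_0\ge1$ with $\Delta_{t_0}<\varepsilon\wedge\omega(\varepsilon)$. Translate so that $\underline e_{t_0}=0$, which puts $\theta$ in $[0,\varepsilon]$. For $t>t_0$, Lemma 3.3 forces $y_t<\varepsilon$. Since $U_t\ge c_1$, it follows that $\sigma_t<\varepsilon$. We also have
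$$u_t(x)\le q(\chi+\varepsilon-x).$$
By (2.1) and $w_t^-\ge-D$, the function $u_t-W$ is nondecreasing on $(-\infty,0]$, and it vanishes near $-\infty$. Hence $0\le u_t-W\le q\varepsilon$ on that half-line.

It remains to bound $u_t$ from below on $[0,\chi]$. By Lemma 2.2(i), $u_t(\varepsilon)\ge q\chi-2\rho\varepsilon$. Selection costs nothing to the right of $\varepsilon$. Moving from $\varepsilon$ to $x\in[\varepsilon,\chi]$ in $n$ equal steps therefore gives
$$u_{t+n}(x)\ge\pi\Big(q\chi-2\rho\varepsilon-n\big[(\nu+x/n)^\rho-\nu^\rho\big]\Big)\ge\pi\big(W(x)-2\rho\varepsilon-C/n\big).$$
The loss at each step is nonnegative, so the intermediate cutoffs matter only if the final one does. We conclude that $\bar\phi(u_{t+n},W)\le C(\varepsilon+1/n)$.

For $\rho=1$ the term $1/n$ is absent and $t_0=O(\log(1/\varepsilon))$, which gives the geometric rate. ∎

## 4 Traveling wave solutions and the particle system

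Proposition 3.1 and Theorem 1.1 give Theorem 1.2(a) and the assertions on tails in Theorem 1.2(b). In Sections 4.1 and 4.2 the parameters are nonresonant.

### 4.1 The whole profile

By Proposition 3.1 and the continuity of $T$, we have $TW=W(\cdot-\nu)$.

The function equal to $-D$ on $(0,q)$ and to $\chi$ on $[q,\infty)$ is both a lower and an upper bracket for $W$. So (2.3) is an identity for $W$. With (3.1), it shows that $\max S_{\nu+\sigma}W=\gamma$ has the unique solution
$$\sigma_*=(a-\nu^\rho)/\beta.$$
At least one of $\sigma_*$ and $\chi$ is zero. Hence, for $x\le\chi$, the kernel of (1.2) in the moving frame is
$$a+h(\nu+x-z)-\beta(\sigma_*-x)_+=\nu^\rho+h(\nu+x-z)-\beta x_-=:\kappa(z,x). \tag{4.1}$$
Write $f_p(x)=\Lambda(p)-px$.

**Lemma 4.1.** *The function $\hat G$ is finite and concave, and it tends to $-\infty$ at both ends.*

*(i) If $p\le q$ and $p'=(p+\beta)\wedge q$, then $f_{p'}(z)+\kappa(z,x)\le f_p(x)$ for all $z,x$ whenever $\Lambda(p)<\infty$.*

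*(ii) For each $x<0$ there are $0=x_0>x_1\ge\dots\ge x_n=x$ such that $\hat G(x_i)=\hat G(x_{i-1})+\kappa(x_{i-1},x_i)$ for $1\le i\le n$.*

*Proof.* The function $\Lambda$ is convex, lower semicontinuous and nonincreasing. It is finite for $p>-\beta$ and constant for $p\ge q-\beta$. Since $E(p)\ge(\nu^\rho-p\nu)_+$, it grows superlinearly as $p\to-\infty$. This gives the first assertion.

(i) By concavity, $\nu^\rho+h(\nu-d)\le qd$. So for $p'\le q$ the supremum defining $E(p')$ may be taken over all real $d$. With $d=z-x$,
$$f_{p'}(z)+\kappa(z,x)\le\Lambda(p')+E(p')-p'x-\beta x_-.$$
Now use $\Lambda(p')+E(p')=\Lambda(p)$ and $-\beta x_-\le(p'-p)x$.

(ii) For $x\le0$, $\hat G(x)$ is the minimum of $f_p(x)$ over all real $p$. So $x\in\partial\Lambda(p)$ for some $p$. We have $\Lambda(p)=\Lambda(p+\beta)+E(p+\beta)$, and the two summands are finite on a common open set. Their subdifferentials therefore add [R, Theorem 23.8]. Hence $x=z-d$, where $z\in\partial\Lambda(p+\beta)$ and $-d\in\partial E(p+\beta)$.

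Here $z\le0$. Also $d\ge0$, and $d$ attains the supremum defining $E(p+\beta)$, by Fenchel duality. Since $\hat G(z)=f_{p+\beta}(z)$, substitution gives $\hat G(x)=\hat G(z)+\kappa(z,x)$. Repeat with $(z,p+\beta)$. The procedure reaches $0$ because $\partial\Lambda(p)=\{0\}$ for $p>q-\beta$. ∎

It follows that $G$ is a traveling wave. Its image under (1.2), shifted back by $\nu$, has tail $W$. On $x\le\chi$ that image equals $\pi(\sup_z[G(z)+\kappa(z,x)])$. This is at most $G$ by (i). It is at least $G$ by (ii), by concavity, and by $\kappa(x,x)=0$ on $[0,\chi]$.

### 4.2 Proofs of Theorems 1.2(b) and 1.3(b)

We treat together an orbit $g^t$ with $t\to\infty$ and the particle system at times $t_N\to\infty$. Translate each generation so that its upper edge is $\chi$. For an interval $A$, let $\mu(A)$ denote $\sup_Ag^t$ in the first case and $\log_NM_N^{t_N}(A)$ in the second. In the second case all limits are in probability. We have three facts.

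1. The tails converge to $W$. For the particle system, apply Theorem 1.1 between times $t_N-n$ and $t_N$, and let $n\to\infty$ using the uniformity in Proposition 3.1.
2. The last displacement of the upper edge tends to $\nu$, and the last threshold tends to $\sigma_*$. This follows from fact 1, Lemmas 2.2(iv) and 2.4, and the uniqueness of $\sigma_*$.
3. The population lies in $[\sigma_*-3/\beta,\chi]$, eventually or with probability tending to one. This follows from fact 2 with (1.2), or with (2.4) and a union bound.

Call an affine function $f$ a *ceiling* if $\limsup\mu(A)\le\max_Af$ for every compact interval $A$. Call $(x,v)$ *reached* if $\liminf\mu(A)\ge v$ for every open interval $A\ni x$. We require these properties along all sequences of times tending to infinity, so they also apply to the parents' generation.

**Lemma 4.2.** *(i) Suppose $f$ is a ceiling, $\tilde f$ is affine, and $f(z)+\kappa(z,x)\le\tilde f(x)$ for all $z,x$. Then $\tilde f$ is a ceiling.*

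*(ii) Suppose $(z,v)$ is reached, $x\le\chi$, and $v'=v+\kappa(z,x)>0$. Then $(x,v')$ is reached.*

*Proof.* For an orbit, both claims follow from (1.2), (4.1) and facts 2 and 3. In (ii), use the jump $\nu+x-z$ from a point near $z$.

For the particle system, condition on the parents. Measure the children in the parents' frame shifted by $\nu$, which differs from their own frame by $o(1)$. With probability tending to one, every score above $\sigma_*+\varepsilon$ is selected and no score below $\sigma_*-\varepsilon$ is.

By (1.1) and the strict monotonicity of $h$ on each side of $0$ where it is finite, $\log_N\mathbb P(X/c_N\in J)$ is at most $\max_Jh+o(1)$ for a compact interval $J$. For an open interval $J\ni\zeta$, it is at least $h(\zeta)-o(1)$.

For (i), cover the possible positions of parents and of children in $A$ by finitely many intervals of length $\varepsilon$. For each pair of intervals, consider the children with score above $\sigma_*-\varepsilon$. By (2.4) and (4.1), their conditional expected number has exponent at most $\max_A\tilde f+O(\varepsilon)$. Apply Markov's inequality.

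For (ii), count the children whose parent is within $\varepsilon$ of $z$, whose displacement is within $\varepsilon$ of $\nu+x-z$, and whose score exceeds $\sigma_*+\varepsilon$. This is a sum of conditionally independent indicators with mean at least $N^{v'-O(\varepsilon)}$. Apply Chebyshev's inequality. ∎

By fact 1, $f_q$ is a ceiling. Lemmas 4.1(i) and 4.2(i) then show that every finite $f_p$ with $p\le q$ is a ceiling. A finite covering of $A$ gives
$$\limsup\mu(A)\le\max_A\hat G .$$
If the right side is negative, then $A$ is asymptotically empty.

The point $(\chi,0)$ is reached, by the definition of the upper edge. Since $W$ is strictly decreasing on $[0,\chi]$, differences of tails show that $(x,G(x))$ is reached for all $x\in[0,\chi]$. If $x<0$ and $\hat G(x)>0$, concavity gives $\hat G(x_i)>0$ for $i\ge1$ along the chain of Lemma 4.1(ii). So $(x,G(x))$ is reached, by Lemma 4.2(ii). These upper and lower bounds prove Theorem 1.3(b).

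For an orbit, the same bounds give convergence of the lower edge and a uniform upper bound on $g^t_+-G_+$. Increasing the last jump in (1.2) shows that
$$g^t_+(x+\varepsilon)\ge g^t_+(x)-C\varepsilon\qquad(t\ge1,\ 0<\varepsilon<1).$$
Apply this to a finite grid of reached points. Since $G_+$ is continuous, we obtain the matching uniform lower bound. As $U(g^t)-\nu t$ converges by Proposition 3.1, we have convergence in $\phi$.

Finally, any traveling wave must then be at $\phi$-distance zero from a translate of $G$. The two can differ only at the edges, which does not affect their images under (1.2). So they coincide. ∎

### 4.3 Proof of Theorem 1.3(a)

**Moments.** For large $N$, (1.1) gives $\mathbb P(X>3c_N)<\mathbb P(X>c_{N^2})$, so $c_{N^2}\le3c_N$. Iterating, there is $\delta>0$ such that for all large $N$ and all $j\ge0$,
$$\mathbb P(X>2\cdot3^jc_N)\le N^{-1.9\cdot2^j},\qquad\mathbb P(X\le-3^jc_N)\le N^{-\delta2^j}.$$
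Thus $\mathbb EX^2<\infty$. By a union bound, the positive part of the largest of the $Km$ displacements, divided by $c_N$, is bounded in $L^2$ uniformly in $N$.

**Existence of $\nu_N$.** Give the $j$th child of $Z_i^t$ the index $l=(i-1)m+j$, the displacement $X_l^t$ and the Gumbel variable $Y_l^t$. Call step $t$ *ordered* if both $(X_l^t)_l$ and $(Y_l^t)_l$ are nonincreasing. This event depends only on the noise and has probability at least $((Km)!)^{-2}$.

In an ordered step, positions and scores are both nonincreasing in $l$. Hence
$$Z_l^{t+1}=Z^t_{\lceil l/m\rceil}+X_l^t\qquad(1\le l\le K).$$
Choose $n\ge1$ with $m^n\ge K$. After $n$ consecutive ordered steps, the vector $(Z_l^{t+n}-Z_1^t)_l$ depends only on the noise of those steps.

Cut time into blocks of length $n$, and let $\tau_1<\tau_2<\cdots$ be the starting times of the fully ordered blocks. The pieces of noise on $[\tau_i,\tau_{i+1})$ are i.i.d., with geometric numbers of blocks. The increment $Z_1^{\tau_{i+1}}-Z_1^{\tau_i}$ is a fixed function of the $i$th piece.

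Let $\Sigma_i$ be the sum of all $|X_l^t|$ in that piece, which is integrable. At times in $[\tau_i+n,\tau_{i+1}+n]$, every particle descends from $Z_1^{\tau_i}$ and lies within $\Sigma_i+\Sigma_{i+1}$ of it. The strong law of large numbers gives both limits, with
$$\nu_N=\mathbb E[Z_1^{\tau_2}-Z_1^{\tau_1}]\big/\mathbb E[\tau_2-\tau_1].$$

**The limit.** Write $U_N^t=Z_1^t/c_N$. The child with the highest score is selected, and its score is at least that of child $1$. Therefore
$$\frac{X_1^t}{c_N}+\frac{Y_1^t-\max_lY_l^t}{\beta\log N}\le U_N^{t+1}-U_N^t\le\frac{\max_lX_l^t}{c_N}.$$
Both bounds are bounded in $L^2$, uniformly in $N$ and independently of the configuration. Together with Theorem 1.1 and the first part of Proposition 3.1, this gives, for each fixed $n$,
$$\limsup_{N\to\infty}\ \sup_{Z^0}\ \mathbb E\,|U_N^n-U_N^0-n\nu|\le C,$$
where $C$ does not depend on $n$. Sum over consecutive blocks of length $n$ and apply Fatou's lemma. We obtain $\limsup_N|\nu_N/c_N-\nu|\le C/n$. Now let $n\to\infty$. ∎

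### 4.4 Examples without convergence

*Proof of Theorem 1.2(c).* Let $\rho=1$ and $\beta=1/n$ with $n\ge2$. Then $\nu=a$ and $\chi=\gamma-a(n-1)/2>0$. Take a nonconstant $n$-periodic sequence $(\varepsilon_t)_{t\in\mathbb Z}$ with mean zero and $|\varepsilon_t|<\chi\wedge(a/2)$. Put $s_t=at+\varepsilon_t$ and
$$v_t(x)=at+\chi-x-\beta\sum_{j=0}^{n-1}(s_{t-j}-x)_+.$$
The function $v_t$ is concave, with slopes in $[-1,0]$. It equals $\gamma$ up to $s_{t-n+1}$, and it has slope $-1$ near its zero $at+\chi$. Hence $R(\pi v_t)=a+v_t$.

The function $a+v_t(x)-\beta(s_{t+1}-x)_+$ agrees with $v_{t+1}$ to the right of $s_{t+1-n}$, and it is increasing to the left of that point. So $S_{s_{t+1}}(\pi v_t)=v_{t+1}$. This has maximum $\gamma$, so Lemma 2.2(ii) gives $T(\pi v_t)=\pi v_{t+1}$. Any profile with tail $\pi v_0$ therefore has the required orbit. ∎

*Proof of Proposition 1.4.* All $g^t$ are upper semicontinuous, so the suprema in Section 2.3 are attained and the tails still evolve by $T$. Put $r_0=(1-2\gamma)^{1/\rho}$ and $r_1=(1-\gamma)^{1/\rho}$.

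We first show that selection acts by truncation. Let $u\in\mathcal U$. Since $\gamma<a$, there is a unique $y_0$ with $Ru(y_0)=\gamma$. Every $z\le U(u)$ satisfies $y_0-z\ge r_0$. By the concavity of $x^\rho$, for $y<y_0$,
$$I(y_0-z)-I(y-z)\le(y_0-z)^{\rho-1}(y_0-y)\le\beta(y_0-y).$$
Thus $Ru(y)\le\gamma+\beta(y_0-y)$. It follows that $\sigma(u)=y_0$ and $Tu=\pi(\gamma\wedge Ru)$.

For $\ell\in[0,\gamma]$, let $Q_t(\ell)=\max\{x:\overline{g^t}(x)\ge\ell\}$. Then
$$Q_{t+1}(\ell)=\max_{0\le\ell'\le\gamma}\big[Q_t(\ell')+(a+\ell'-\ell)^{1/\rho}\big].$$
Since $Q_0$ is constant, every $Q_t$ is convex, and the maximum is attained at $\ell'=0$ or $\ell'=\gamma$. With $U_t=Q_t(0)$ and $B_t=Q_t(\gamma)$, we get
$$U_{t+1}=(U_t+r_1)\vee(B_t+1),\qquad B_{t+1}=(U_t+r_0)\vee(B_t+r_1).$$
Strict convexity gives $r_1-r_0<1-r_1$. Starting from $U_1-B_1=1-r_1$, the width $U_t-B_t$ alternates between $1-r_1$ and $r_1-r_0$. Hence $U_{t+1}-U_t$ alternates between the distinct values $r_1$ and $1+r_0-r_1$. ∎
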